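\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\baselineskip 16pt

\title[Cantor dusts and the unit circle]{Four-Corner Cantor Dusts and the Unit Circle: Short Proofs for Intersections and Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_\lambda$ be the four-corner Cantor dust of ratio $\lambda\in(0,1/2)$ and let $S^1$ be the unit circle. We give short, self-contained proofs of both main theorems of Li, Shen and Wu on $C_\lambda\cap S^1$ and $C_\lambda+S^1$. One gap lemma, in which some digits may be prescribed, shows that the intersection is infinite for $\lambda>\lambda_\infty\approx0.305854$, that it has positive Hausdorff dimension for $\lambda>(\sqrt3-1)/2$, and that the sum has nonempty interior for $\lambda>1/4$. An estimate of the length lost in one subdivision gives $\dimH(C_\lambda\cap S^1)\geq1-6(1-2\lambda)/\lambda$ for every $\lambda$. The original bound had the constant $2102$ and required $\lambda\geq1/2-3\times10^{-9}$.
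\end{abstract}

\maketitle

\section{Introduction and main results}

Given a planar fractal and a curve, one may ask how large their intersection is and whether their Minkowski sum contains an open set. Slicing theorems of Marstrand type describe typical members of a family of curves, but give no information about a curve chosen in advance. This paper concerns one such curve, the unit circle $S^1$.

For $0<\lambda<1/2$, consider the central Cantor set and its square,
\[
K_\lambda:=\Bigl\{(1-\lambda)\sum_{j\geq1}x_j\lambda^{j-1}:x_j\in\{0,1\}\Bigr\},
\qquad C_\lambda:=K_\lambda\times K_\lambda,
\]
and put
\[
E_\lambda:=C_\lambda\cap S^1,\qquad A_\lambda:=C_\lambda+S^1.
\]

In response to a question of Yu, Jiang, Kong, Li and Wang~\cite{JKLW} showed that $E_\lambda$ has just two points when $\lambda\leq2-\sqrt3$, and continuum many when $\lambda\geq0.407493$. Li, Shen and Wu~\cite[Theorem~1.1]{LSW} then proved four statements: infinitude for $\lambda>\lambda_\infty$ (defined below), for which they give priority to Jiang and Xie~\cite{JX}; continuum cardinality for $\lambda>(\sqrt3-1)/2$; positive dimension for $\lambda>\sqrt2-1$; and the bound
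\[
\dimH E_\lambda\geq1-2102\,\frac{1-2\lambda}{\lambda}
\qquad\bigl(\tfrac12-3\times10^{-9}\leq\lambda<\tfrac12\bigr).
\]
Each has its own proof. These rest, in order, on an interval-filling lemma, a double-covering construction, the theorem of Hunt, Kan and Yorke~\cite{HKY}, and the theorem of Falconer and Yavicoli~\cite{FY}.

More recently, Jiang, Li and Xi~\cite[Theorems~1.1 and~1.3]{JLX} obtained positive dimension at $\lambda=1/3$ and for all $\lambda\geq(\sqrt3-1)/2$, even for the curves $x^\alpha+y^\alpha=1$ with $\alpha>1$. Their criterion for positive dimension \cite[Lemma~2.8]{JLX} asks for pairs of return words in a linear model, and passes to the curve by compactness and perturbation.

Our aim is a simpler proof of the following theorem, which contains \cite[Theorem~1.1]{LSW}. The range in part~(iii) is wider than in \cite{LSW}, but is covered by \cite{JLX}. Part~(iv) improves both the constant and the range above.

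\begin{thm}\label{thm:intersection}
Let $0<\lambda<1/2$. Write $\lambda_\infty\approx0.305854$ for the real root of $2x^3-3x^2+4x-1$, and $\lambda_*:=(\sqrt3-1)/2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\lambda>\lambda_\infty$, both $(0,1)$ and $(1,0)$ are limits of sequences of distinct points of $E_\lambda$.
\item For $\lambda>\lambda_*$, the set $E_\lambda$ has the cardinality of the continuum.
\item For $\lambda>\lambda_*$, and in particular for $\lambda>\sqrt2-1$, we have $\dimH E_\lambda>0$.
\item For every $\lambda$,
\[
\dimH E_\lambda\geq1-6\,\frac{1-2\lambda}{\lambda}.
\]
Hence $\dimH E_\lambda\to1$ as $\lambda\uparrow1/2$.
\end{enumerate}
\end{thm}

As for the sum, Simon and Taylor~\cite{ST20,ST22} showed that $A_\lambda$ has zero area for $\lambda\leq1/4$ and nonempty interior for $\lambda\geq1/3$. The intermediate parameters were settled in \cite[Theorem~1.2 and Corollary~6.2]{LSW} by the next theorem, which we also reprove.

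\begin{thm}\label{thm:sum}
Let $1/4<\lambda<1/2$. For every regular $C^1$ closed curve $\Gamma\subset\R^2$, the set $C_\lambda+\Gamma$ has nonempty interior. In particular, so does $A_\lambda$.
\end{thm}

Thus $A_\lambda$ has nonempty interior exactly when $\lambda>1/4$.

The proofs use two observations. The first is that a curve of suitable slope still meets $C_\lambda$ after every $N$th digit of the first coordinate has been prescribed arbitrarily. Reading off those digits then maps the intersection onto an interval in a H\"older continuous way. This replaces both the double covering and the Hunt--Kan--Yorke theorem, and no return words are needed. The second is that the gaps of a cylinder square pass through its middle, so a curve which enters them has a long arc in the square. Each subdivision therefore removes only a small \emph{proportion} of the curve, in every square. This replaces the Falconer--Yavicoli theorem.

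Several ingredients are borrowed. With no digits prescribed, Lemma~\ref{lem:gap} is a form of Newhouse's gap lemma~\cite{Newhouse}; compare \cite{Jiang} and \cite[Lemma~3.1]{LSW}. Choosing a sparse set of digits freely is the device of Erd\H os, Jo\'o and Komornik~\cite{EJK} for producing continuum many expansions in a noninteger base; see also \cite{Baker,KLP}. From \cite{LSW} we take the magnification at $(0,1)$, the cylinders to which it is applied, and the choice of slope $1/2$ for the sum. The slope range \eqref{eq:window} is the linearized form of their conditions $A,B>0$. Dividing mass in proportion to weights is standard, and is used for the circle in \cite[Theorem~2.11]{JLX}.

Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:infinite} contains the gap lemma and part~(i) of Theorem~\ref{thm:intersection}. Parts~(ii) and~(iii) are proved together in Section~\ref{sec:continuum}, and part~(iv) in Section~\ref{sec:dimension}. Section~\ref{sec:sum} treats the sum, and Section~\ref{sec:open} lists some remaining questions.

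\section{Preliminaries}\label{sec:prelim}

Fix $\lambda\in(0,1/2)$ and put $d:=1-2\lambda$. We write $\N=\{1,2,\dots\}$, and $|\cdot|$ for Lebesgue measure on $\R$. Each $x\in K_\lambda$ has a unique sequence of digits $(x_j)$. Shifting and complementing digits shows that $\lambda K_\lambda\subset K_\lambda$ and $1-K_\lambda=K_\lambda$.

A \emph{level-$k$ cylinder} is the convex hull of the points of $K_\lambda$ with given first $k$ digits. It has the form $[a,a+\lambda^k]$ and meets $K_\lambda$ in $a+\lambda^kK_\lambda$. It consists of two level-$(k+1)$ cylinders, its \emph{children}, and a central open \emph{gap} of length $d\lambda^k$. A \emph{level-$k$ square} is a product of two level-$k$ cylinders, and has four children. Distinct level-$k$ squares are at distance at least $d\lambda^{k-1}$.

For $f\in C^1[0,1]$, let
\[
S(f):=\{(x,y)\in C_\lambda:y=f(x)\}.
\]
We say that $f$ \emph{crosses} if $f(x)\in(0,1)$ for some $x\in(0,1)$.

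The only outside results used in the proofs are two basic facts from \cite{Falconer}. If $\pi$ is H\"older of exponent $\gamma$ on $F$, then $\dimH F\geq\gamma\dimH\pi(F)$. If a compact set $F$ carries a nonzero finite measure $\mu$ with $\mu(U)\leq c(\diam U)^\sigma$ for all sets $U$ of small diameter, then $\dimH F\geq\sigma$ (the mass distribution principle).

\section{Infinitely many intersection points}\label{sec:infinite}

We begin with the gap lemma.

\begin{lem}\label{lem:gap}
Let $P\subset\N$, and let $X$ be the set of points of $K_\lambda$ whose digits at the positions in $P$ take prescribed values. Suppose that, for some $\theta\in(0,1]$,
\[
h_k:=(1-\lambda)\sum_{j>k,\ j\notin P}\lambda^{j-1}\geq\theta\lambda^k\qquad(k\geq0).
\]
If $f\in C^1[0,1]$ satisfies
\begin{equation}\label{eq:slopes}
\frac d\theta\leq|f'|\leq\frac{\lambda}{1-\lambda-\theta\lambda}
\end{equation}
and $f(\conv X)$ meets $[0,1]$, then $f(x)\in K_\lambda$ for some $x\in X$.

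In particular, taking $P=\varnothing$ and $\theta=1$: if $d\leq|f'|\leq\lambda/d$ and $f([0,1])$ meets $[0,1]$, then $S(f)\neq\varnothing$.
\end{lem}

\begin{proof}
Note that $f$ is strictly monotone. A \emph{level-$k$ piece} is the convex hull of a nonempty intersection of $X$ with a level-$k$ cylinder; its length is $h_k$. Suppose that $I$ is a level-$k$ piece, $J$ is a level-$k$ cylinder, and $f(I)$ meets $J$. By hypothesis there is such a pair for $k=0$. We find one of level $k+1$ inside it.

The closed interval $f(I)$ has length at least $d\lambda^k$, so it does not fit in the gap of $J$. It therefore meets a child $J'$ of $J$.

If $k+1\in P$, then $I':=I$ is already a level-$(k+1)$ piece. Otherwise $I$ consists of two level-$(k+1)$ pieces, which are translates of each other by $(1-\lambda)\lambda^k$, and an open interval $G$ between them. Here
\[
|G|=(1-\lambda)\lambda^k-h_{k+1}\leq(1-\lambda-\theta\lambda)\lambda^k,
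\]
so $|f(G)|\leq\lambda^{k+1}=|J'|$. Thus $J'$ does not fit in the open interval $f(G)$, and it meets $f(I')$ for one of the two pieces $I'$.

Iterating gives nested pieces and cylinders, which shrink to points $x\in X$ and $y\in K_\lambda$. By continuity, $f(x)=y$.
\end{proof}

Near $(0,1)$ the circle resembles the parabola $v=u^2/2$, whose slope at $u$ is $u$. The next lemma uses this to supply the functions $f$ for all four parts of Theorem~\ref{thm:intersection}.

\begin{lem}\label{lem:zoom}
Let $I=[L,R]$ be a cylinder with $L>0$ such that
\begin{equation}\label{eq:cross}
L^2<2\lambda R,\qquad R^2>2\lambda L,
\end{equation}
and let $W$ be an open interval containing $I$. For every large $n$ there is a crossing function $f\in C^1[0,1]$, with $f'$ taking values in $W$, such that an invertible affine map sends $S(f)$ into $E_\lambda\cap\{0<x\leq\lambda^n\}$.
\end{lem}

\begin{proof}
Let $t$ be the level of $I$, and let $[b,b+\lambda^t]$ be the parent of the cylinder $\lambda I$. Define
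\[
T_n(u):=\frac{1-\sqrt{1-\lambda^{2n}u^2}}{\lambda^{2n}},
\qquad
f(x):=\frac{T_n(L+\lambda^tx)-b}{\lambda^t}.
\]
As $n\to\infty$, we have $T_n(u)\to u^2/2$ and $T_n'(u)\to u$ uniformly on $[0,1]$. Hence, for large $n$, the values $f'(x)=T_n'(L+\lambda^tx)$ lie in $W$. Also $T_n(L)<\lambda R$ and $T_n(R)>\lambda L$ by \eqref{eq:cross}. So $T_n$ maps an interior point of $I$ into the interior of $\lambda I$, and $f$ crosses.

If $(x,y)\in S(f)$, then $u:=L+\lambda^tx$ and $v:=b+\lambda^ty$ belong to $K_\lambda$, and $v=T_n(u)$. Therefore $(\lambda^nu,1-\lambda^{2n}v)\in E_\lambda$, with $0<u\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intersection}(i)]
Take the level-$2$ cylinder
\begin{equation}\label{eq:I10}
I=[L,R]=[1-\lambda,\,1-\lambda+\lambda^2].
\end{equation}
Then $L>d$, $R^2-2\lambda L=d^2+\lambda^2L^2>0$, and
\[
2\lambda R-L^2=\lambda-dR=2\lambda^3-3\lambda^2+4\lambda-1.
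\]
This cubic is increasing, so it is positive for $\lambda>\lambda_\infty$. Thus \eqref{eq:cross} holds and $I\subset W:=(d,\lambda/d)$. By Lemmas~\ref{lem:zoom} and~\ref{lem:gap}, for every large $n$ there is a point of $E_\lambda$ with $0<x\leq\lambda^n$. These points tend to $(0,1)$ and differ from it. Exchanging the coordinates gives the statement for $(1,0)$.
\end{proof}

\section{Continuum cardinality and positive dimension}\label{sec:continuum}

\subsection{A criterion for positive dimension}

Prescribing sparse digits allows $\theta$ to be as close to $\lambda$ as we like. Putting $\theta=\lambda$ in \eqref{eq:slopes} suggests the range of slopes
\begin{equation}\label{eq:window}
W_*:=\Bigl(\frac{1-2\lambda}{\lambda},\ \frac{\lambda}{1-\lambda-\lambda^2}\Bigr).
\end{equation}

\begin{prop}\label{prop:positive}
If $f\in C^1[0,1]$ crosses and $|f'|$ takes values in $W_*$, then $S(f)$ has the cardinality of the continuum and $\dimH S(f)>0$.
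\end{prop}

\begin{proof}
Let $N\geq2$ and $P=\{N,2N,3N,\dots\}$. Exactly one of $k+1,\dots,k+N$ lies in $P$, so
\[
h_k\geq(1-\lambda)(\lambda^{k+1}+\dots+\lambda^{k+N-1})=\theta\lambda^k,
\qquad\theta:=\lambda-\lambda^N.
\]
Whatever digits are prescribed, $\conv X\supset[\lambda^{N-1},1-\lambda^{N-1}]$. Fix $N$ so large that $f$ maps a point of this interval into $[0,1]$ and that \eqref{eq:slopes} holds. The latter is possible because the range of $|f'|$ is a compact subset of $W_*$.

By Lemma~\ref{lem:gap}, every binary sequence occurs as $(x_N,x_{2N},\dots)$ for some $(x,y)\in S(f)$. Hence
\[
\pi(x,y):=\sum_{i\geq1}x_{iN}2^{-i}
\]
maps $S(f)$ onto $[0,1]$, which gives the cardinality. If the digits of $x$ and $x'$ first differ at position $k+1$, then $|x-x'|\geq d\lambda^k$, while the corresponding values of $\pi$ differ by at most $2^{-\lfloor k/N\rfloor}\leq2\cdot2^{-k/N}$. So $\pi$ is H\"older of exponent $\gamma=\log2/(N\log(1/\lambda))$, and $\dimH S(f)\geq\gamma$.
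\end{proof}

\subsection{Verification of the criterion}

One choice of cylinder serves for the whole range $\lambda_*<\lambda<1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:intersection}(ii) and (iii)]
By Lemma~\ref{lem:zoom} and Proposition~\ref{prop:positive}, it is enough to find a cylinder $I=[L,R]\subset W_*$ satisfying \eqref{eq:cross}. Set
\[
p:=\frac1{1+\lambda},\qquad \eta:=2\lambda^2+2\lambda-1.
\]
Then $0<\eta<1/2$ and $2\lambda=p(1+\eta)$. Since $\lambda$ and $1-\lambda-\lambda^2=(1-\eta)/2$ are both less than $1/2$,
\[
W_*=\Bigl(p-\frac{p\eta}{\lambda},\ p+\frac{p\eta}{1-\lambda-\lambda^2}\Bigr)
\supset[p-2p\eta,\,p+2p\eta].
\]

The point $p$ belongs to $K_\lambda$, with digits $1010\cdots$. Choose $t\geq1$ with $2\lambda\eta<\lambda^t\leq2\eta$, and let $I$ be the level-$t$ cylinder containing $p$. Deleting the first $t$ digits of $p$ leaves $p$ or $\lambda p=1-p$. Hence the distances from $p$ to the two ends of $I$ are $p\lambda^t$ and $p\lambda^{t+1}$, in some order, and $I\subset W_*$.

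Finally, $L<p<2\lambda$ gives $L^2<2\lambda R$, and also
\[
R^2>pR=p(L+\lambda^t)>p(L+2\lambda\eta)>pL(1+\eta)=2\lambda L.\qedhere
\]
\end{proof}

\section{Hausdorff dimension near \texorpdfstring{$1/2$}{1/2}}\label{sec:dimension}

For the quantitative bound we keep track of length instead of digits.

\begin{prop}\label{prop:length}
Suppose that $\delta:=3d/\lambda<1/2$. If $f\in C^1[0,1]$ crosses and $1/2\leq f'\leq1$, then $\dimH S(f)\geq1-2\delta$.
\end{prop}

\begin{proof}
For a level-$k$ square $Q=I\times J$, put $\ell(Q):=|I\cap f^{-1}(J)|$. We claim that
\begin{equation}\label{eq:retain}
\sum_{Q'\text{ child of }Q}\ell(Q')\geq(1-\delta)\,\ell(Q).
\end{equation}
A point $x\in I\cap f^{-1}(J)$ is lost on passing to the children only if $x$ is in the gap of $I$ or $f(x)$ is in the gap of $J$. As $f'\geq1/2$, the lost points have measure at most $3d\lambda^k=\delta\lambda^{k+1}$. It therefore suffices to show that $\ell(Q)\geq\lambda^{k+1}$ whenever some point $x$ is lost.

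For such an $x$, one coordinate of $(x,f(x))$ lies in a gap, so it can move a distance $\lambda^{k+1}$ in either direction without leaving its cylinder. The other coordinate can do so in at least one direction, because $\lambda<1/2$. Since $0<f'\leq1$, one of the intervals $[x-\lambda^{k+1},x]$ and $[x,x+\lambda^{k+1}]$ is contained in $I\cap f^{-1}(J)$. This proves \eqref{eq:retain}.

Give the unit square the mass $\ell([0,1]^2)$, which is positive because $f$ crosses. Recursively divide the mass of each square among its children in proportion to their values of $\ell$. This defines a measure $\mu$ on $C_\lambda$. Every square of positive mass meets the graph of $f$, so $\mu$ is supported on $S(f)$. Induction using \eqref{eq:retain} shows that, for every level-$k$ square $Q$,
\[
\mu(Q)\leq\frac{\ell(Q)}{(1-\delta)^k}\leq\Bigl(\frac{\lambda}{1-\delta}\Bigr)^k\leq\lambda^{k(1-2\delta)}.
\]
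The last step uses $\lambda^{2\delta}\leq4^{-\delta}\leq1-\delta$, which holds for $0\leq\delta\leq1/2$ by convexity. A set $U$ with $d\lambda^k\leq\diam U<d\lambda^{k-1}$ meets at most one level-$k$ square, so $\mu(U)\leq(\diam U/d)^{1-2\delta}$. The mass distribution principle finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intersection}(iv)]
The bound is trivial unless $6d<\lambda$, that is, $\lambda>6/13$. In that case $\lambda>\lambda_\infty$, so the cylinder \eqref{eq:I10} satisfies \eqref{eq:cross}. It lies in $W:=(1/2,1)$. Lemma~\ref{lem:zoom} and Proposition~\ref{prop:length} now give $\dimH E_\lambda\geq1-6d/\lambda$. The limit follows because $\dimH E_\lambda\leq\dimH S^1=1$.
\end{proof}

\section{Interior of the Minkowski sum}\label{sec:sum}

Lemma~\ref{lem:gap} places an entire square inside the sum.

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Let $z=(z_1,z_2)$ maximize $y+x/2$ on $\Gamma$. The tangent there has slope $-1/2$, so $\Gamma$ contains the graph of a $C^1$ function $g$, defined near $z_1$, with $g(z_1)=z_2$ and $g'(z_1)=-1/2$. The assumption $\lambda>1/4$ says that $d<1/2<\lambda/d$. Choose $h=\lambda^n$ so small that $d\leq|g'|\leq\lambda/d$ on $[z_1-h,z_1+h]$.

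Given $(a,b)\in z+[0,h]^2$, define
\[
f(x):=\frac{b-g(a-hx)}{h}\qquad(0\leq x\leq1).
\]
Then $d\leq|f'|\leq\lambda/d$, and $f$ maps $(a-z_1)/h\in[0,1]$ to $(b-z_2)/h\in[0,1]$. By Lemma~\ref{lem:gap} there is a point $(x,y)\in S(f)$, and
\[
(a,b)=h(x,y)+\bigl(a-hx,\,g(a-hx)\bigr)\in C_\lambda+\Gamma.
\]
Hence $z+[0,h]^2\subset C_\lambda+\Gamma$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}

\begin{enumerate}[label=\textup{(\arabic*)}]
\item The range $W_*$ is empty for $\lambda\leq\lambda_*$, so Proposition~\ref{prop:positive} does not recover the results of \cite{JLX} at and below $\lambda_*$. Is $\dimH E_\lambda>0$ for every $\lambda>\lambda_\infty$?
\item Theorem~\ref{thm:intersection}(iv) gives
\[
\limsup_{\lambda\uparrow1/2}\frac{1-\dimH E_\lambda}{1-2\lambda}\leq12.
\]
In \cite[Theorem~5.8]{LSW} this upper limit is bounded by about $3711$, and the lower limit is shown to be at least $1/\log2$. The expected formula $\dimH E_\lambda=\dimH C_\lambda-1$ would give the limit $2/\log2$. We do not know whether the limit exists.
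\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Baker}
S.~Baker, \emph{Generalised golden ratios over integer alphabets}, arXiv:1210.8397.

\bibitem{EJK}
P.~Erd\H os, I.~Jo\'o and V.~Komornik, \emph{Characterization of the unique expansions $1=\sum q^{-n_i}$ and related problems}, Bull. Soc. Math. France \textbf{118} (1990), 377--390.

\bibitem{Falconer}
K.~Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 3rd ed., Wiley, 2014.

\bibitem{FY}
K.~Falconer and A.~Yavicoli, \emph{Intersections of thick compact sets in $\R^d$}, arXiv:2102.01186.

\bibitem{HKY}
B.~R.~Hunt, I.~Kan and J.~A.~Yorke, \emph{When Cantor sets intersect thickly}, Trans. Amer. Math. Soc. \textbf{339} (1993), 869--888.

\bibitem{Jiang}
K.~Jiang, \emph{A nonlinear version of the Newhouse thickness theorem}, arXiv:2008.08229.

\bibitem{JKLW}
K.~Jiang, D.~Kong, W.~Li and Z.~Wang, \emph{On the intersection of Cantor set with the unit circle and some sequences}, J. London Math. Soc. \textbf{113} (2026), e70408; arXiv:2507.16510.

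\bibitem{JLX}
K.~Jiang, N.~Z.~Li and L.~Xi, \emph{Solutions of $x^\alpha+y^\alpha=1$ in $\lambda$-Cantor sets}, arXiv:2610.29793.

\bibitem{JX}
K.~Jiang and Z.~Xie, manuscript, 2026, as reported in \cite{LSW}.

\bibitem{KLP}
V.~Komornik, P.~Loreti and M.~Pedicini, \emph{Multiple Kakeya expansions}, Ann. Sc. Norm. Super. Pisa Cl. Sci.

\bibitem{LSW}
J.~Li, Z.~Shen and Y.~Wu, \emph{Intersections and Minkowski sums of four-corner Cantor dusts with the unit circle}, arXiv:2609.08568.

\bibitem{Newhouse}
S.~E.~Newhouse, \emph{The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{50} (1979), 101--151.

\bibitem{ST20}
K.~Simon and K.~Taylor, \emph{Interior of sums of planar sets and curves}, arXiv:1707.01420.

\bibitem{ST22}
K.~Simon and K.~Taylor, \emph{Dimension and measure of sums of planar sets and curves}, arXiv:1707.01407.

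\end{thebibliography}

\end{document}
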